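\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the union theorem\\ for completely Sidon sets in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier extended Drury's union theorem to $C^*$-algebras: if two completely Sidon sets are mutually orthogonal and bounded below in a tracial $L_2$-space, then the fourth tensor powers of their elements form a completely Sidon set for the maximal tensor norm. We give a short direct proof, in which the two sets are separated by one explicit operator valued Riesz product. The proof needs only three tensor factors. It also gives Pisier's theorem on free unitary domination.
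\end{abstract}

MSC Classif. 43A46, 46L06

\bigskip

Drury \cite{Dru} proved in 1970 that Sidon sets of characters are stable under finite unions. For a uniformly bounded orthonormal system $(\psi_n)$ this fails \cite{Pnote}, but if $(\psi_n)$ is the union of two Sidon sequences then $(\psi_n^{\otimes 4})$ is Sidon \cite{Pons}. In \cite{Pi}, Pisier carried the latter result over to $C^*$-algebras. There a sequence is \emph{completely Sidon} if it is equivalent, with matrix coefficients, to the free generators of the full $C^*$-algebra of a free group. It is \emph{completely $\otimes^k_{\max}$-Sidon} if its $k$-th tensor powers have this property for the maximal tensor norm (see Definition \ref{d1}).

The main result of \cite{Pi} is the case $r=2$, $k=4$ of the following statement.

\begin{thm}\label{main}
Let $A$ be a $C^*$-algebra, let $N$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $\pi:A\to N$ be a $*$-homomorphism. Let $\Lambda_1,\dots,\Lambda_r\subset A$ be completely Sidon with constant $C$, and let $\Lambda$ be their union. Assume that $\pi(\Lambda_1),\dots,\pi(\Lambda_r)$ are mutually orthogonal in $L_2(\tau)$ and that
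$$\theta=\inf\nolimits_{\psi\in\Lambda}\|\pi(\psi)\|_2>0 .$$
Then $\Lambda$ is completely $\otimes^k_{\max}$-Sidon in $A$ for every $k\ge3$. For $k=3$ the constant is at most $(2r)^{3/2}(Cb/\theta)^3$, where $b=\sup_{\psi\in\Lambda}\|\psi\|$.
\end{thm}

The proof in \cite{Pi} rests on a notion of domination by free Haar unitaries in non-commutative $L_1$-spaces. One first shows that a bounded sequence biorthogonal to a dominated one is completely $\otimes^2_{\max}$-Sidon. This uses Haagerup's multipliers, together with a free product argument to deal with the inverses of the generators. One then shows that domination survives tensoring with bounded sequences (by the Kadison--Pedersen theorem) and taking unions (by another free product). Finally all this is applied to the elements $\psi\otimes\pi(\psi)$, which accounts for the exponent $4$. We know of no other proof for general $C^*$-algebras. Pisier gave a second presentation for subsets of discrete groups in \cite{Pgr}, and a commutative version, still with four factors, in \cite{Pnote}.

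We bypass domination altogether. For each $j$ we write down a completely bounded map that, up to small errors, takes $\psi^{\otimes3}$ to a free generator if $\psi\in\Lambda_j$ and to $0$ otherwise. The point is to use, as the \emph{coefficients} of a Riesz product, the right multiplications on $L_2(\tau)$ by the elements $\pi(\psi)^*$, $\psi\in\Lambda_j$. They commute with the left action of $A$, so a third copy of $A$ can be added at no cost. The orthogonality assumption then says exactly that the first order terms vanish off $\Lambda_j$. We also replace the free group by a free product of groups of order two. There are then no inverses to deal with, and the Riesz product comes from a $2\times2$ reflection.

The proof consists of \S\ref{s2} and the first half of \S\ref{s3}. Apart from textbook material, it uses only the general properties of decomposable maps recalled in \S\ref{s1}. In \S\ref{s4}, which is not needed for Theorem \ref{main}, we recover the domination theorem of \cite{Pi}. We do not decide whether $k=2$ suffices in Theorem \ref{main}.

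The ingredients, although proved here, have earlier sources. The scheme (map to a model group, convolve two copies, damp by a Riesz product) is Drury's. Lemma \ref{lift} is due to Pisier \cite[\S3]{Pi} in the free group case, and its use of finite quotients goes back to Wassermann \cite{Wa}. The operator valued positive definite functions in Lemma \ref{key} are those of Bo\.zejko \cite{Boz}, who extended Haagerup's scalar ones \cite{Ha1}. We realize them by perturbing the regular representation, in the spirit of Pytlik and Szwarc \cite{PS}. The commuting pair $\alpha,\beta$ in the same lemma is the Fell absorption argument of \cite[Th.~8.2]{P4}, also used in \cite{Pgr}. Our contribution is the choice of coefficients described above and the resulting direct route to the theorem.

\section{Completely Sidon sets and decomposable maps}\label{s1}

Index sets are taken countable. This is no restriction, since our constants do not depend on them. Given an index set $I$, let $(U_n)_{n\in I}$ be the unitary generators of the full $C^*$-algebra of the free group on $I$, faithfully represented on a Hilbert space $H$. We write c.b. and c.p. for completely bounded and completely positive.

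\begin{dfn}\label{d1}
A bounded family $(\psi_n)$ in a $C^*$-algebra $A$ is completely Sidon with constant $C$ if
$$\Big\|\sum a_n\otimes U_n\Big\|\le C\Big\|\sum a_n\otimes\psi_n\Big\|$$
for all $m$ and all finitely supported families $(a_n)$ in $M_m(\C)$. It is completely $\otimes_{\max}^k$-Sidon in $A$ if $(\psi_n^{\otimes k})$ is completely Sidon in the $k$-fold product $A\otimes_{\max}\cdots\otimes_{\max}A$.
\end{dfn}

Every contraction is a corner of a unitary, and every family of unitaries is the image of $(U_n)$ under a representation. Hence, for any bounded family of operators $(d_n)$,
\begin{equation}\label{max}
\Big\|\sum a_n\otimes d_n\Big\|\le \sup\|d_n\|\ \Big\|\sum a_n\otimes U_n\Big\| .
\end{equation}
This gives the usual approximate interpolation criterion (compare \cite{Pgr}).

\begin{lem}\label{approx}
Let $(\psi_n)$ be bounded in $A$. If $\Phi:A\to B(H)$ is c.b. and $\|\Phi(\psi_n)-U_n\|\le1/2$ for all $n$, then $(\psi_n)$ is completely Sidon with constant $2\|\Phi\|_{cb}$.
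\end{lem}

\begin{proof}
By \eqref{max} with $d_n=U_n-\Phi(\psi_n)$,
$$\Big\|\sum a_n\otimes U_n\Big\|\le\|\Phi\|_{cb}\Big\|\sum a_n\otimes\psi_n\Big\|+\frac12\Big\|\sum a_n\otimes U_n\Big\|.\qedhere$$
\end{proof}

A map $u:A\to B$ between $C^*$-algebras is \emph{decomposable} if it is a linear combination of c.p. maps. Its norm $\|u\|_{dec}$ is the infimum of $\max(\|S_1\|,\|S_2\|)$ over all c.p. maps $A\to M_2(B)$ of the form
$$a\mapsto\begin{pmatrix}S_1(a)&u(a)\\ u(a^*)^*&S_2(a)\end{pmatrix}.$$
We use three standard facts, for which see \cite{Ha2} and \cite[\S11]{P4}.
\begin{itemize}
\item[(D1)] The dec-norm is submultiplicative and dominates the cb-norm. On c.p. maps it equals the usual norm.
\item[(D2)] Let $B$ be injective, for instance $\C$ or an $\ell_\infty$-sum of matrix algebras. Then any c.b. map $u$ from a subspace of $A$ to $B$ has an extension $\tilde u:A\to B$ with $\|\tilde u\|_{dec}=\|u\|_{cb}$.
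\item[(D3)] We have $\|u_1\otimes u_2\|_{dec}\le\|u_1\|_{dec}\|u_2\|_{dec}$ as a map between the maximal tensor products, and also as a map between the minimal ones.
\end{itemize}

\section{Analysis on the free Coxeter group}\label{s2}

Let $G$ be the group with generators $s_0,s_1,\dots$ and relations $s_n^2=e$. Every $t\in G$ is uniquely a reduced word $s_{n_1}\cdots s_{n_l}$, that is, a word in which consecutive letters differ.

Let $(\delta_t)$ be the canonical basis of $\ell_2(G)$, and let $\lambda,\rho$ be the left and right regular representations. Put $M=\lambda(G)''=\rho(G)'$. For $x\in M$ let $\hat x(t)=\langle x\delta_e,\delta_t\rangle$, so that $\langle x\delta_t,\delta_g\rangle=\hat x(gt^{-1})$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\sum\nolimits_{t\in G}|\hat x(t)\hat y(t)|\le\|x\|\|y\|\qquad(x,y\in M).
\end{equation}

The first lemma moves a completely Sidon set onto the generators.

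\begin{lem}\label{lift}
Let $(\psi_n)_{n\in I}$, with $I\subset\N$, be completely Sidon in $A$ with constant $C$. There is $T:A\to M$ with $\|T\|_{dec}\le C$ such that $T\psi_n=\lambda(s_n)$ for all $n\in I$.
\end{lem}

\begin{proof}
Let $X_j$ be the finite set of reduced words of length $\le j$ in $s_0,\dots,s_j$. Let $s_n$ act on $X_j$ by sending $t$ to $s_nt$ if $s_nt\in X_j$, and fixing $t$ otherwise. These maps are involutions, so they define a homomorphism $G\to{\rm Sym}(X_j)$. Each $t\in X_j$ then sends $e$ to $t$. Composing with the regular representation of ${\rm Sym}(X_j)$, we get a unitary representation $w_j:G\to M_{m_j}(\C)$ with ${\rm tr}\,w_j(t)=0$ for $t\in X_j\setminus\{e\}$.

Let $B$ be the $\ell_\infty$-sum of the algebras $M_{m_j}(\C)$, and let $w=(w_j):G\to B$. Let $\phi$ be the limit of the normalized traces along a free ultrafilter. This is a tracial state on $B$ with $\phi(w(t))=0$ for $t\ne e$. Hence $\delta_t\mapsto w(t)$ embeds $\ell_2(G)$ isometrically in the GNS space of $\phi$. Compressing the GNS representation to this subspace gives a unital c.p. map $E:B\to B(\ell_2(G))$ with
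$$\langle E(z)\delta_t,\delta_g\rangle=\phi\big(w(g)^{-1}z\,w(t)\big)=\phi\big(z\,w(tg^{-1})\big).$$
This formula shows that $E(z)\in\rho(G)'=M$ and that $E(w(s_n))=\lambda(s_n)$.

By \eqref{max} the linear map $\psi_n\mapsto w(s_n)$ has cb-norm $\le C$. By (D2) it extends to $S:A\to B$ with $\|S\|_{dec}\le C$. Take $T=ES$.
\end{proof}

The second lemma is the Riesz product.

\begin{lem}\label{key}
Let $\kappa:A\to B(K)$ be a $*$-homomorphism, and let $(h_n)_{n\ge0}$ be self-adjoint contractions in $\kappa(A)'$. Put $h(t)=h_{n_1}\cdots h_{n_l}$ for a reduced word $t=s_{n_1}\cdots s_{n_l}$, and $h(e)=1$. Then
\begin{equation}\label{riesz}
x\otimes y\otimes a\ \longmapsto\ \sum\nolimits_{t\in G}\hat x(t)\,\hat y(t)\,\kappa(a)h(t)
\end{equation}
defines a complete contraction from $M\otimes_{\max}M\otimes_{\max}A$ to $B(K)$.
\end{lem}

\begin{proof}
Let $\mathcal K=\ell_2(G)\otimes K$, viewed as a sum of copies of $K$ indexed by $G$. For each $n$, the pairs $\{t,s_nt\}$ partition $G$. Let $\sigma(s_n)$ exchange the two copies of $K$ in each pair, except for the pair $\{e,s_n\}$, where it acts by
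$$\begin{pmatrix}h_n&(1-h_n^2)^{1/2}\\ (1-h_n^2)^{1/2}&-h_n\end{pmatrix}.$$
These operators are self-adjoint unitaries. So they define a unitary representation $\sigma$ of $G$ on $\mathcal K$, which commutes with $1\otimes\kappa(A)$. We claim that for $\xi\in K$
\begin{equation}\label{dil}
\sigma(t)(\delta_e\otimes\xi)=\delta_e\otimes h(t)\xi+\eta_t,
\end{equation}
where $\eta_e=0$ and, for $t\neq e$, the vector $\eta_t$ is supported on words with the same first letter as $t$. Indeed, suppose this holds for $t$ and that $s_nt$ is reduced. The words supporting $\eta_t$ are nonempty and do not begin with $s_n$, so $\sigma(s_n)$ simply prefixes them with $s_n$. Moreover $\sigma(s_n)$ takes $\delta_e\otimes h(t)\xi$ to $\delta_e\otimes h_nh(t)\xi$ plus a vector supported at $s_n$. The claim follows by induction.

Define unitaries $J$ on $\ell_2(G)$ and $W$ on $\ell_2(G)\otimes\mathcal K$ by $J\delta_t=\delta_{t^{-1}}$ and $W(\delta_t\otimes\zeta)=\delta_t\otimes\sigma(t)\zeta$. On $\ell_2(G)\otimes\mathcal K$ consider the representations
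$$\alpha(x)=W(x\otimes1)W^*,\qquad\beta(y)=JyJ\otimes1,\qquad\gamma(a)=1\otimes(1\otimes\kappa(a))$$
of $M$, $M$ and $A$. The first two are normal, with $\alpha(\lambda(t))=\lambda(t)\otimes\sigma(t)$ and $\beta(\lambda(t))=\rho(t)\otimes1$. Therefore the three ranges commute, and we obtain a representation of $M\otimes_{\max}M\otimes_{\max}A$.

For $\zeta\in\mathcal K$ we have
$$\alpha(x)(\delta_e\otimes\zeta)=\sum\nolimits_t\hat x(t)\,\delta_t\otimes\sigma(t)\zeta
\qquad\text{and}\qquad\langle JyJ\delta_t,\delta_e\rangle=\hat y(t).$$
So the compression of $\gamma(a)\beta(y)\alpha(x)$ to $\delta_e\otimes\mathcal K$ is $\sum_t\hat x(t)\hat y(t)(1\otimes\kappa(a))\sigma(t)$. By \eqref{dil}, its compression to $\delta_e\otimes\delta_e\otimes K$ is \eqref{riesz}.
\end{proof}

\begin{cor}\label{first}
Let $\kappa$ be as above, let $L>0$ and $0<\vp\le1$, and let $c_n\in\kappa(A)'$ satisfy $\|c_n\|\le L$. There is a map $R:M\otimes_{\max}M\otimes_{\max}A\to B(K)$ with $\|R\|_{cb}\le L/\vp$ such that
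$$\Big\|R(x\otimes y\otimes a)-\sum\nolimits_n\hat x(s_n)\,\hat y(s_n)\,\kappa(a)c_n\Big\|\le\vp^2L\,\|x\|\|y\|\|a\| .$$
\end{cor}

\begin{proof}
Apply Lemma \ref{key} to $\kappa\oplus\kappa$ and
$$h_n=\frac\vp L\begin{pmatrix}0&c_n\\ c_n^*&0\end{pmatrix}.$$
Let $R$ be $L/\vp$ times the upper right corner of \eqref{riesz}. Words of even length contribute nothing, since $h(t)$ is then diagonal. Words of length one give the displayed sum. For the remaining words $\|h(t)\|\le\vp^3$, and \eqref{CS} gives the estimate.
\end{proof}

\section{Main result. Finite unions}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $\Lambda_j$ are disjoint because $\theta>0$, and we may assume them nonempty. Let $(U_\psi)_{\psi\in\Lambda}$ be the free generators indexed by $\Lambda$, acting on $H$. Let $K=L_2(\tau)\otimes H$, and let $V:H\to K$ be the isometry $\xi\mapsto1\otimes\xi$.

Fix $j$ and enumerate $\Lambda_j=\{\psi_n\}$. Let $T:A\to M$ be given by Lemma \ref{lift}. By \eqref{max} and (D2) there is also a functional $f:A\to\C$ with $\|f\|_{dec}\le C$ and $f(\psi_n)=1$ for all $n$. In particular $Cb\ge1$. Put
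$$v_n=\pi(\psi_n)^*/\|\pi(\psi_n)\|_2^2,\qquad L=b/\theta^2,$$
and define operators on $K$ by
$$\kappa(a)(z\otimes\xi)=\pi(a)z\otimes\xi,\qquad c_n(z\otimes\xi)=zv_n\otimes U_{\psi_n}\xi ,$$
with $c_n=0$ for unused indices. Since $\tau$ is tracial, $\|c_n\|\le\|v_n\|\le L$. Clearly $c_n\in\kappa(A)'$ and
$$V^*\kappa(a)c_nV=\tau(\pi(a)v_n)\,U_{\psi_n}.$$

Let $R$ be given by Corollary \ref{first}, with $\vp$ defined by $\vp^{-2}=2rLb(Cb)^{k-1}$. Note that $\vp\le1$, because $Lb\ge1$ and $Cb\ge1$. Define
$$\Phi_j(a_1\otimes\cdots\otimes a_k)=f(a_4)\cdots f(a_k)\ V^*R(Ta_1\otimes Ta_2\otimes a_3)V ,$$
where the scalar factor is absent if $k=3$. By (D1) and (D3), $\Phi_j$ has cb-norm at most $C^{k-1}L/\vp$ on the $k$-fold maximal tensor product. For $\psi\in\Lambda$, Corollary \ref{first} shows that $\Phi_j(\psi^{\otimes k})$ is within $\vp^2Lb(Cb)^{k-1}=1/(2r)$ of
\begin{equation}\label{lead}
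f(\psi)^{k-3}\sum\nolimits_n\hat{T\psi}(s_n)^2\ \tau(\pi(\psi)v_n)\ U_{\psi_n}.
\end{equation}
If $\psi=\psi_m\in\Lambda_j$, then $T\psi=\lambda(s_m)$ and $f(\psi)=\tau(\pi(\psi)v_m)=1$, so \eqref{lead} equals $U_\psi$. If $\psi\notin\Lambda_j$, then $\tau(\pi(\psi)v_n)=0$ for all $n$ by orthogonality, so \eqref{lead} vanishes.

Thus $\Phi=\Phi_1+\dots+\Phi_r$ satisfies $\|\Phi(\psi^{\otimes k})-U_\psi\|\le1/2$ for all $\psi\in\Lambda$. By Lemma \ref{approx}, the family $(\psi^{\otimes k})_{\psi\in\Lambda}$ is completely Sidon with constant $2rC^{k-1}L/\vp$. For $k=3$ this is $(2r)^{3/2}(Cb/\theta)^3$.
\end{proof}

\begin{rem}[Mixed tensor norms]
In Lemma \ref{key} the product $\beta(y)\gamma(a)=JyJ\otimes(1\otimes\kappa(a))$ is spatial. So $R$ has the same bound on $M\otimes_{\max}(M\otimes_{\min}A)$, and by (D3) the family $(\psi^{\otimes3})$ is completely Sidon even in $A\otimes_{\max}(A\otimes_{\min}A)$. Using the map $(T\otimes f)\otimes(T\otimes id_A)$, we see likewise that $(\psi^{\otimes4})$ is completely Sidon in $(A\otimes_{\min}A)\otimes_{\max}(A\otimes_{\min}A)$. This is the refinement noted in \cite[\S4]{Pi}.
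\end{rem}

A subset of a discrete group $\Gamma$ is called completely Sidon if its image in the full algebra $C^*(\Gamma)$ is.

\begin{cor}[\cite{Pi,Pgr}]
A union of $r$ completely Sidon subsets of $\Gamma$ with constant $C$ is completely Sidon. The constant is at most $(2r)^{3/2}C^3$.
\end{cor}

\begin{proof}
Passing to subsets, we may assume that the sets are disjoint. Apply Theorem \ref{main} with $A=C^*(\Gamma)$ and $\pi$ the regular representation, so that $b=\theta=1$. The map $t\mapsto t\otimes t\otimes t$ extends to a $*$-homomorphism $A\to A\otimes_{\max}A\otimes_{\max}A$, which is completely contractive. The result follows.
\end{proof}

\begin{rem}[The commutative case]
Whether three factors suffice for a union of mutually orthogonal Sidon sequences in $A=L_\infty(\Omega,\P)$ was left open in \cite{Pnote}. The same formula shows that they do.

We may assume the sets finite, and we replace the $U_\psi$ by arbitrary unimodular scalars $u_\psi$. Let $\Lambda_j=\{\psi_1,\dots,\psi_m\}$ have Sidon constant $C$. By injectivity there is $T:A\to L_\infty(\T^m)$ of norm $\le C$ taking $\psi_n$ to the $n$-th coordinate. Let $F_{a,a'}$ be the Poisson extension of $Ta*Ta'$ to the polydisc. With $v_n,L,\vp$ as above for $k=3$, put $c=(u_{\psi_n}v_n)_{n\le m}:\Omega\to\C^m$ and
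$$\Phi_j(a\otimes a'\otimes a'')=\frac L\vp\int_\Omega\int_\T\bar z\,F_{a,a'}\big(\vp z\,c(\omega)/L\big)\,a''(\omega)\,d\mu(z)\,d\P(\omega),$$
where $\mu$ is normalized Haar measure. This functional has norm $\le C^2L/\vp$ for the injective tensor norm, which is that of $L_\infty(\P^3)$. The integral over $\T$ retains only the frequencies $t\in\Z^m$ with $\sum t_n=1$. Such a $t$ is either a basis vector or satisfies $\sum|t_n|\ge3$. Hence $\Phi_j(\psi^{\otimes3})$ is again within $1/(2r)$ of $u_\psi$ on $\Lambda_j$ and of $0$ on $\Lambda\setminus\Lambda_j$. The scalar form of Lemma \ref{approx} now shows that $(\psi^{\otimes3})$ is Sidon.
\end{rem}

\section{Free unitary domination}\label{s4}

The elements $g_n=s_0s_n$ ($n\ge1$) freely generate a subgroup $\F_\infty$ of $G$. Its von Neumann algebra is $M_0=\lambda(\F_\infty)''\subset M$, and there is a conditional expectation $P:M\to M_0$. Let $y_n$ be the functional $x\mapsto\hat x(g_n)$ on $M_0$.

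A sequence $(x_n)$ in $A^*$ is \emph{$C$-dominated by $(y_n)$} if $x_n=y_n\circ S$ for some $S:A\to M_0$ with $\|S\|_{dec}\le C$. In \cite{Pi} this is phrased using the preadjoint of the normal extension of $S$ to $A^{**}$. That extension has the same dec-norm, so the two definitions agree. The results of \cite[\S3]{Pi} now follow quickly from \S\ref{s2}.

\begin{thm}
{\rm(i)} A completely Sidon sequence $(\psi_n)_{n\ge1}$ in $A$ with constant $C$ has a biorthogonal sequence that is $C$-dominated by $(y_n)$.

{\rm(ii)} For $i=1,2$, let $(\psi^i_n)_{n\ge1}$ be a sequence in a $C^*$-algebra $A_i$, bounded by $b_i$ and biorthogonal to a sequence $C_i$-dominated by $(y_n)$. Then $(\psi_n^1\otimes\psi_n^2)$ is completely Sidon in $A_1\otimes_{\max}A_2$ with constant $(2C_1C_2)^{3/2}(b_1b_2)^{1/2}$.
\end{thm}

\begin{proof}
Directly from the definition, left multiplication by a unitary has dec-norm $\le1$.

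(i) Take $T$ from Lemma \ref{lift} and put $S(a)=P(\lambda(s_0)Ta)$. Then $\|S\|_{dec}\le C$ and $S\psi_n=\lambda(g_n)$.

(ii) Let $S_i:A_i\to M_0$ implement the domination, and put $T_i(a)=\lambda(s_0)S_i(a)$. Then $\|T_i\|_{dec}\le C_i$, and for $m,n\ge1$ the coefficient of $T_i\psi^i_m$ at $s_n$ is $1$ if $m=n$ and $0$ otherwise. In particular $C_ib_i\ge1$. Apply Corollary \ref{first} with $A=\C$, $K=H$, $c_0=0$, $c_n=U_n$ for $n\ge1$, $L=1$ and $\vp^{-2}=2C_1C_2b_1b_2$. The map $\Phi=R\circ(T_1\otimes T_2)$ satisfies
$$\|\Phi\|_{cb}\le C_1C_2/\vp\qquad\text{and}\qquad\|\Phi(\psi^1_n\otimes\psi^2_n)-U_n\|\le1/2 .$$
Lemma \ref{approx} completes the proof.
\end{proof}

\end{document}
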